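\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{trace}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\sG}{\mathsf G}\newcommand{\sL}{\mathsf L}
\newcommand{\br}[1]{\langle #1\rangle}

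\title[Block Toeplitz determinants with arbitrary jumps]{Basor--Tracy asymptotics of block Toeplitz determinants with arbitrary jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the generalized Fisher--Hartwig (Basor--Tracy) formula for block Toeplitz determinants whose symbol is invertible and has finitely many jumps. No restriction is placed on the jumps or on the winding number. Jordan blocks of the jump matrices can produce powers of $\log n$, which do not occur for scalar symbols. The smoothness exponent that we require is optimal, already in the scalar case. The proof also covers a class of matrix root singularities. It rests on a separation of the singularities and on Hilbert--Schmidt estimates in weighted spaces. As an application we treat the critical XY chain inside its spectrum.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
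\tableofcontents

\section{Introduction}

Let $\phi$ be an integrable $N\times N$ matrix function on the unit circle $\T$, with Fourier coefficients $\phi_j$. We write
$$
T_n(\phi)=(\phi_{i-j})_{i,j=0}^{n-1},\qquad T(\phi)=(\phi_{i-j})_{i,j\ge0},\qquad D_n[\phi]=\det T_n(\phi).
$$
For smooth invertible $\phi$ with $\wind\det\phi=0$, the behavior of $D_n[\phi]$ is described by the Szeg\H{o}--Widom theorem \cite{Wi76}. Basor, Ehrhardt and Virtanen extended that theorem to symbols with jumps.

\begin{theorem}[\cite{BEV}]\label{t:BEV}
Let $\phi$ be piecewise $C^{1+\eps}$, with jumps at $\tau_1,\dots,\tau_R$, and let $T(\phi)$ be Fredholm of index zero on $\ell^2$. Write the eigenvalues of the matrices $\phi(\tau_k+0)^{-1}\phi(\tau_k-0)$ as $e^{2\pi\ii\beta}$ with $|\Re\beta|<1/2$. Then, with $\Omega=-\sum\beta^2$ and an explicit $G$,
\begin{equation}\label{FH}
D_n[\phi]=G^nn^\Omega\,(E+o(1)).
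\end{equation}
The constant $E$ is a product of values of the Barnes function and an operator determinant. It is nonzero if and only if $T(\phi)$ and $T(\phi^{-1})$ are invertible.
\end{theorem}

For $N=1$ the theory of jumps was developed in three stages.
\begin{itemize}
\item[(a)] If all $|\Re\beta_k|<1/2$, then \eqref{FH} holds \cite{B79,Bo82}.
\item[(b)] It still holds if all $|\Re\beta_j-\Re\beta_k|<1$ \cite{E01}.
\item[(c)] In the remaining case several choices of the $\beta_k$ compete, and $D_n[\phi]$ is asymptotically the sum of their contributions. This was conjectured by Basor and Tracy \cite{BT} and proved by Deift, Its and Krasovsky \cite{DIK11}.
\end{itemize}
Theorem \ref{t:BEV} is the block version of (a). The block versions of (b) and (c) are left open in \cite{BEV}, as is the question of the necessary smoothness, even for $N=1$. To our knowledge the weakest smoothness condition available in case (b) is that of \cite{DIK14}. There the logarithm $V$ of the regular factor must satisfy $\sum|j|^s|V_j|<\infty$ for some
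$$
s>\frac{1+\sum_k(\Re\beta_k)^2}{1-\max|\Re\beta_j-\Re\beta_k|}.
$$

We prove the block versions of (b) and (c), with a power saving in the error term, and we find the optimal smoothness exponent. In case (b) it is enough that $\phi$ be piecewise in the Sobolev space $H^s$ with
$$
s>\max\{1/2,\ 2\max|\Re\beta|-1\}.
$$
We also obtain a block Fisher--Hartwig theorem with root singularities.

Several ideas in the proof come from the scalar theory. Comparison with symbols having one singularity goes back to Basor \cite{B79}. The exact determinants of these symbols are due to B\"ottcher and Silbermann \cite{BS85}, and their inverse matrices are classical; see \cite{BS06}. Weighted $\ell^2$ spaces are used in \cite{BS85,E01}, analyticity in the parameters in \cite{ES,DIK14}, and the passage to a symbol with nonzero winding number in \cite{DIK11}. Our additions are an exact identity that places the singularities in different blocks of a larger symbol, and a comparison with a circulant matrix that needs only Hilbert--Schmidt estimates.

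The results are stated in Section \ref{s:main}. Section \ref{s:prel} contains the algebraic preparations and Section \ref{s:est} the estimates. The proofs are completed in Section \ref{s:final}, and examples follow in Section \ref{s:ex}.

\section{Definitions and statement of the main results}\label{s:main}

Fix distinct points $\tau_1,\dots,\tau_R\in\T$, $R\ge1$. With $|\arg|<\pi$ and $B\in\C^{N\times N}$, put
$$
\sigma_k(t)=\ii\arg(-t/\tau_k),\qquad u_{B,\tau_k}=\exp(\sigma_kB).
$$
For $s>1/2$ let $PH^s$ be the space of $N\times N$ matrix functions that belong to $H^s$ on each open arc between these points. Piecewise $C^{1+\eps}$ functions lie in $PH^s$ for $s<1+\eps$. We call $\phi$ \emph{regular} if all one-sided limits $\phi(t\pm0)$, $t\in\T$, are invertible.

Let $\phi$ be regular and let $\mu$ be real. There are unique matrices $L_k$ with
$$
e^{2\pi\ii L_k}=\phi(\tau_k+0)^{-1}\phi(\tau_k-0)
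$$
whose eigenvalues $\beta$ satisfy $\mu-1/2<\Re\beta\le\mu+1/2$. We call these $NR$ eigenvalues the \emph{exponents}. An exponent is \emph{critical} if $\Re\beta=\mu+1/2$, and $m$ denotes the number of critical exponents. Put $U_k=u_{L_k,\tau_k}$ and
\begin{equation}\label{c}
c=\frac{\det\phi}{\prod_k\det U_k},\qquad p=-\wind c .
\end{equation}
The function $c$ is continuous and has no zeros. We call $\mu$ \emph{admissible} if $0\le p\le m$.

\emph{Every regular symbol has an admissible $\mu$.} Indeed, raising one exponent by $1$ raises $p$ by $1$. Hence $p(\mu)$ is nondecreasing and right-continuous, with $p(\mu)-p(\mu-0)=m(\mu)$ and $p(\mu+1)=p(\mu)+NR$. The least $\mu$ with $p(\mu)\ge0$ is therefore admissible.

Define $s_*=\max\{1/2,2|\mu|\}$ and
\begin{gather*}
G=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log\big((-e^{\ii\theta})^pc(e^{\ii\theta})\big)\,d\theta\Big),\qquad
\Omega=-\sum_k\tr L_k^2,\\
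Z_n=\diag\big(\tau_1^{-n}n^{2L_1-I},\dots,\tau_R^{-n}n^{2L_R-I}\big).
\end{gather*}
A \emph{$p$-form} is a linear combination of the $p\times p$ minors of an $NR\times NR$ matrix; a $0$-form is a constant. The symbol is \emph{degenerate} if some exponent is a nonzero integer.

\begin{theorem}\label{t:main}
Let $\phi\in PH^s$ be regular, let $\mu$ be admissible, and suppose that $s>s_*$. There are $\delta>0$ and a $p$-form $\Phi$ such that
\begin{equation}\label{main}
D_n[\phi]=G^nn^\Omega\big(\Phi(Z_n)+O(n^{2\mu p-\delta})\big).
\end{equation}
If $\phi$ is not degenerate, then $\Phi$ is given by \eqref{Phi} and has the form $\Phi(Z)=E\det(XZY)$, with constant matrices $X$ and $Y$ of sizes $p\times NR$ and $NR\times p$.

Formula \eqref{main} holds uniformly on a neighborhood of $\phi$ in $PH^s$, if $\mu$ and $p$ are kept fixed and the $L_k$ are continued continuously. The form $\Phi$ depends holomorphically on the symbol in this neighborhood.
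\end{theorem}

We say that $\phi$ is of \emph{Fisher--Hartwig type} if $p=m=0$ for some $\mu$. Equivalently, the $L_k$ can be chosen so that $\wind c=0$ and the real parts of any two exponents differ by less than $1$. This is the block version of (b). Let $\mathcal U_s$ be the set of such symbols in $PH^s$ for which $s>2\max|\Re\beta|-1$.

\begin{corollary}\label{c:FH}
Let $s>1/2$. For $\phi\in\mathcal U_s$ there is $\delta>0$ with
$$
D_n[\phi]=G^nn^\Omega\big(E+O(n^{-\delta})\big).
$$
The set $\mathcal U_s$ is open and connected. The function $E$ is holomorphic on it, continues the constant of Theorem \ref{t:BEV}, and is nonzero on a dense open subset.
\end{corollary}

Now let $\mu$ be any admissible number. List the critical exponents as $\beta_1,\dots,\beta_m$, and let $t_j$ be the point $\tau_k$ to which $\beta_j$ belongs. Following \cite{BT}, consider all ways of shifting the exponents by integers with sum $-p$, and minimize $\sum(\Re\beta)^2$ over the shifted exponents. This is the same as minimizing $\sum(\Re\beta-\mu)^2$. So the minimizers are obtained by choosing a set $S\subset\{1,\dots,m\}$ with $|S|=p$ and lowering $\beta_j$ by $1$ for $j\in S$. The corresponding constants are
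$$
G_S=G\prod_{j\in S}t_j^{-1},\qquad \Omega_S=\Omega+\sum_{j\in S}(2\beta_j-1).
$$

\begin{corollary}\label{c:BT}
In Theorem \ref{t:main}, suppose that no $L_k$ has a nontrivial Jordan block for a critical exponent. Then there are constants $E_S$ and $\delta>0$ with
\begin{equation}\label{BT}
D_n[\phi]=\sum_{|S|=p}G_S^n\,n^{\Omega_S}\big(E_S+O(n^{-\delta})\big).
\end{equation}
Suppose further that each critical exponent is a simple eigenvalue of its $L_k$. Then $E_S$ is holomorphic near $\phi$ and not identically zero. It equals the constant $E$ of Corollary \ref{c:FH} for those nearby symbols for which $S$ gives the only minimizer.
\end{corollary}

With Jordan blocks, \eqref{main} contains powers of $\log n$, and \eqref{BT} can fail (Example \ref{e:log}).

The next result extends the last sentence of Theorem \ref{t:BEV}. Let $\ell^2_\nu$ be the space of sequences with $\sum_{j\ge0}(1+j)^{2\nu}|\xi_j|^2<\infty$, and let $\tilde\phi(t)=\phi(1/t)$.

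\begin{theorem}\label{t:nonzero}
In Theorem \ref{t:main}, suppose that $p=m=0$ and that $\phi$ is not degenerate. If $\mu\le0$, then $E\ne0$ if and only if neither $T(\phi)$ nor $T(\phi^T)$ annihilates a nonzero vector of $\ell^2_{|\mu|}$. If $\mu\ge0$, the same holds with $\tilde\phi$ in place of $\phi$. If $N=1$, then $E\neq0$.
\end{theorem}

The number $s_*$ cannot be lowered. By the symmetry $\phi\mapsto\tilde\phi$ it suffices to consider $\mu\ge0$.

\begin{theorem}\label{t:sharp}
For every $\mu\ge0$ there is a regular scalar symbol, piecewise $C^s$ for all $s<s_*$, such that $\mu$ is admissible, $p=0$, and $D_n[\phi]/(G^nn^\Omega)$ is unbounded.
\end{theorem}

Finally we allow root singularities. Suppose that $\phi$ is $C^\infty$ and invertible away from the $\tau_k$, and that near each $\tau_k$
\begin{equation}\label{root}
\phi=P_kU_kQ_k,\qquad U_k(t)=|t-\tau_k|^{2A_k}u_{L_k,\tau_k}(t).
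\end{equation}
Here $P_k$ and $Q_k$ are $C^\infty$ and invertible, $A_kL_k=L_kA_k$, and the eigenvalues $\alpha$ of $A_k$ satisfy $\Re\alpha>-1/2$. Integer shifts of the eigenvalues of $L_k$ can be absorbed into $P_k$. So for each $\mu$ we may normalize $L_k$ as before and define $p$, $m$, $G$ and $Z_n$ through \eqref{c}. An admissible $\mu$ again exists. The symbol is now called degenerate if $\alpha+\beta$ or $\alpha-\beta$ is a negative integer for a joint eigenvalue $(\alpha,\beta)$ of some pair $(A_k,L_k)$.

\begin{theorem}\label{t:root}
For a symbol of the form \eqref{root} and admissible $\mu$, the first paragraph of Theorem \ref{t:main} and the first assertion of Corollary \ref{c:BT} hold with $\Omega=\sum_k\tr(A_k^2-L_k^2)$.
\end{theorem}

We refer to the settings of Theorems \ref{t:main} and \ref{t:root} as the \emph{jump case} and the \emph{root case}, and prove the two theorems together. In the jump case we put $A_k=0$ and $Q_k=I$.

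\section{Preliminaries and auxiliary results}\label{s:prel}

Write $\br z=1+|z|$. For a given $n$ put
$$
x_z=\br z,\qquad y_z=\br{n-1-z},\qquad d_z=\min\{x_z,y_z\},\qquad \omega_z=y_z/x_z .
$$

\subsection{Pure symbols}

Let $\Re\alpha>-1/2$ and $\alpha\pm\beta\ne-1,-2,\dots$. Consider the scalar symbol $U=|t-1|^{2\alpha}u_{\beta,1}$, and let $\sigma=\ii\arg(-t)$. It is known \cite{BS85,BS06} that
$$
U_j=(-1)^jH(j),\qquad H(z)=\frac{\Gamma(1+2\alpha)}{\Gamma(1+\alpha+\beta-z)\Gamma(1+\alpha-\beta+z)},
$$
that $D_n[U]\ne0$ for all $n$, and that, with $\sG$ the Barnes function,
\begin{equation}\label{pure}
D_n[U]=\frac{\sG(1+\alpha+\beta)\sG(1+\alpha-\beta)}{\sG(1+2\alpha)}\,n^{\alpha^2-\beta^2}\big(1+O(n^{-1})\big)
\end{equation}
locally uniformly in the parameters.

For $0\le j<n$ let $\xi$ be the polynomial whose coefficients form the $j$th column of $T_n(U)^{-1}$. For $i\in\Z$ let $M(i,j)$ and $M^\sigma(i,j)$ be the $i$th Fourier coefficients of $U\xi$ and $\sigma U\xi$. Thus $M(i,j)=\delta_{ij}$ for $0\le i<n$. Define
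$$
\kappa(z,j)=\frac{\sin\pi(z-j)}{\pi(z-j)}\,\frac{\Lambda(z)}{\Lambda(j)},\qquad
\Lambda(z)=\frac{\Gamma(1+z)\Gamma(n-z)}{\Gamma(1+z+\alpha-\beta)\Gamma(n-z+\alpha+\beta)} .
$$

\begin{lemma}\label{l:pure}
The function $\kappa(\cdot,j)$ is entire, and
$$
M(i,j)=(-1)^{i-j}\kappa(i,j),\qquad M^\sigma(i,j)=-(-1)^{i-j}\partial_z\kappa(i,j).
$$
If $\alpha=0$, then $T_n(U)^{-1}(i,j)=(-1)^{i-j}\kappa(i+\beta,j)$. In each horizontal strip,
\begin{equation}\label{kappa}
|\kappa(z,j)|+|\partial_z\kappa(z,j)|\le\frac{C}{\br{z-j}}\Big(\frac{\omega_j}{\omega_z}\Big)^{\Re\beta}\Big(\frac{x_jy_j}{x_zy_z}\Big)^{\Re\alpha},
\end{equation}
with $C$ independent of $n$ and $j$ and locally bounded in $\alpha,\beta$.
\end{lemma}

\begin{proof}
For $0\le l<n$, the function $H(z-l)$ is a polynomial of degree $n-1$ divided by $\Gamma(1+z+\alpha-\beta)\Gamma(n-z+\alpha+\beta)$. The function $\kappa(z,j)$ has the same form, because
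$$
\Gamma(1+z)\Gamma(n-z)\sin\pi z=\pm\pi\prod_{l=0}^{n-1}(z-l).
$$
The common denominator is finite at $z=0,\dots,n-1$. At these points both $\kappa(z,j)$ and $\sum_l(-1)^{l-j}\xi_lH(z-l)$ equal $\delta_{zj}$. So the two functions coincide, which gives $M$. The formula for $M^\sigma$ follows from $\sigma U=\partial_\beta U$ and $\partial_\beta H=-H'$. For $\alpha=0$ we have $H(i+\beta-l)=\delta_{il}$, which gives the inverse.

By the Stirling and reflection formulas, the entire function $\sin(\pi z)\Gamma(1+z)/\Gamma(1+z+\alpha-\beta)$ is $O(x_z^{\Re(\beta-\alpha)})$ in the strip. Using this for $\Re z\le n/2$, and its mirror image for $\Re z\ge n/2$, we get
$$
|\Lambda(z)\sin\pi z|\le C\omega_z^{-\Re\beta}(x_zy_z)^{-\Re\alpha}.
$$
Also $|\Lambda(j)|\asymp\omega_j^{-\Re\beta}(x_jy_j)^{-\Re\alpha}$. The maximum principle near $z=j$ and Cauchy's estimate now give \eqref{kappa}.
\end{proof}

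Moving the singularity to $\tau$ multiplies all these kernels by $\tau^{j-i}$. For the matrix symbols $U_k$, the kernels are obtained from the scalar ones by holomorphic functional calculus. We use Cauchy integrals over small circles around the eigenvalues of $L_k$. In the root case we use products of two circles on each joint generalized eigenspace of $A_k$ and $L_k$. It therefore suffices to prove estimates for scalar parameters on these contours. By simultaneous triangularization, $D_n[U_k]$ is the product of the scalar determinants.

\subsection{Separated pairs}

Fix a constant $C_0$. Call $(i,j)\in\Z^2$ \emph{separated} if $d_i,d_j\le C_0\br{i-j}$.

\begin{lemma}\label{l:sep}
For separated pairs,
\begin{equation}\label{omega}
(\omega_i/\omega_j)^{\pm1}\le C\br{i-j}^2/(d_id_j).
\end{equation}
For every $\eta>0$ and $h\in\Z$, the sum of $(\omega_i/\omega_j)^{2\mu}$ over the separated pairs with $i-j=h$ is at most $C\br h^{2s_*+\eta}$.
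\end{lemma}

\begin{proof}
We have $x_j/x_i\le1+|i-j|/d_i$ and $y_i/y_j\le1+|i-j|/d_j$, which gives \eqref{omega}. Consequently
$$
(\omega_i/\omega_j)^{2\mu}\le C(\br h/d_i)^{4|\mu|}+C(\br h/d_j)^{4|\mu|}.
$$
Each value of $d_i$ is taken at most four times. It remains to sum over $d\le C_0\br h$, using $2s_*=\max\{1,4|\mu|\}$.
\end{proof}

\subsection{Separation of the singularities}

In the jump case put $\alpha_*=0$, and lower $s$ slightly if necessary so that $s-1/2\notin\Z$. In the root case put $\alpha_*=1+\max|\Re\alpha|$ and $s=s_*+3\alpha_*+1$. Let $r>s$ be a large even integer, and set
$$
\ell_k=(t-\tau_k)^r,\qquad \ell=\ell_1\cdots\ell_R .
$$
Let $B_k$ be the Taylor polynomial of $Q_k^{-1}$ of degree less than $r$ at $\tau_k$. Let $\chi_k$ be a smooth function equal to $1$ near $\tau_k$, supported in a small arc on which $B_k$ is invertible.

We define a symbol $\Psi$ of size $N'=N(R+1)$ by its action on $\xi=(\xi_0,\dots,\xi_R)$:
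\begin{gather*}
J\xi=\ell\Big(\xi_0+\sum_{k=1}^R\frac{B_k\xi_k}{\ell_k}\Big),\qquad (\Psi\xi)_0=\phi\,J\xi,\\
(\Psi\xi)_k=\frac{\xi_k}{\ell_k}-\chi_kB_k^{-1}\frac{J\xi}{\ell},\qquad 1\le k\le R.
\end{gather*}
From now on $U=\diag(I,U_1,\dots,U_R)$ and $\sigma=\diag(0,\sigma_1I,\dots,\sigma_RI)$.

Let $\cP_n$ be the space of $\C^N$-valued polynomials of degree less than $n$. Let $\cT_n$ be the matrix that sends $\xi\in\cP_n^{R+1}$ to the following Fourier coefficients:
\begin{itemize}
\item those of $(\Psi\xi)_0$ with indices in $[0,n+Rr)$;
\item those of $(\Psi\xi)_k$ with indices in $[0,n-r)$, for $1\le k\le R$.
\end{itemize}
We move the last $Rr$ rows of component $0$, in consecutive groups of $r$, to the vacant positions $n-r,\dots,n-1$ of the other components. Then $\cT_n$ is an $n\times n$ array of $N'\times N'$ blocks. It differs from $T_n(\Psi)$ only in these \emph{relocated} rows.

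\begin{proposition}\label{p:sep}
\textup{(i)} There is $c_0\neq0$, depending only on the $\ell_k$ and $B_k$, such that $\det\cT_n=c_0D_{n+Rr}[\phi]$ for $n\ge r$.

\textup{(ii)} The function $f=\Psi U^{-1}$ is continuous, $\det f=c$, and $f=F+a\sigma$. Here $F\in H^s(\T)$, and $a$ is a matrix polynomial whose $k$th block column vanishes at $\tau_k$. In the root case $a=0$.
\end{proposition}

\begin{proof}
(i) Write $\xi_k=\ell_kv_k+v_k'$ with $v_k\in\cP_{n-r}$ and $v_k'\in\cP_r$, and put $v_0=\xi_0+\sum B_kv_k\in\cP_n$. This change of coordinates has determinant one. Now
$$
J\xi=\ell v_0+\sum_k(\ell/\ell_k)B_kv_k'\in\cP_{n+Rr},
$$
and $(\Psi\xi)_k-v_k$ depends only on $(v',v_0)$. Hence $\cT_n$ is block triangular. Its determinant is $D_{n+Rr}[\phi]$ times the determinant of $(v',v_0)\mapsto J\xi$. Since $\ell$ is monic, the latter equals the determinant $c_0$ of the map
$$
v'\mapsto\sum_k(\ell/\ell_k)B_kv_k'\bmod\ell
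$$
from $\cP_r^R$ to $\cP_{Rr}$. This map is bijective by the Chinese remainder theorem. All reorderings move groups of $rN$ coordinates, so they are even.

(ii) Row operations make $\Psi$ block triangular with diagonal blocks $\ell\phi,\ \ell_1^{-1}I,\dots,\ell_R^{-1}I$. Hence $\det\Psi=\det\phi$ and $\det f=c$.

The entries of $\Psi$ outside block row $0$ are smooth, and those in block column $k\ge1$ vanish near $\tau_k$. So only block row $0$ of $f$ needs attention. Its entries are $\ell\phi$ and $(\ell/\ell_k)\phi B_kU_k^{-1}$. For large $r$, the first is in $H^s(\T)$ and the second is in $H^s$ away from $\tau_k$.

In the root case, near $\tau_k$,
$$
\phi B_kU_k^{-1}=P_k+P_kU_k(Q_kB_k-I)U_k^{-1}.
$$
This is in $H^s$ for large $r$, because $Q_kB_k-I$ vanishes to order $r$.

In the jump case, $(\ell/\ell_k)\phi U_k^{-1}$ is piecewise $H^s$, and it is continuous by the choice of $L_k$. The function $\sigma_k$ has a nonzero jump and constant derivative. So there is a polynomial $a^{(k)}$, with $a^{(k)}(\tau_k)=0$, such that subtracting $a^{(k)}\sigma_k$ removes the jumps of all derivatives of order less than $s-1/2$. The difference is then in $H^s(\T)$.
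\end{proof}

\section{Determinant asymptotics: the basic estimates}\label{s:est}

\subsection{Conventions}

Choose $0<\eta<1/14$ such that $s\ge s_*+3\alpha_*+7\eta$ and all noncritical exponents satisfy $|\Re\beta-\mu|<1/2-2\eta$. A number $\eps\in(0,\eta)$ will be chosen last, as small as needed. The exponents $b,\delta_1,\delta_2$ below do not depend on $\eps$, while the constants $C$ may.

In this section the symbol is a \emph{nondegenerate} perturbation of the given one, with exponents moved by at most $\eps/2$. The perturbations we need are multiplication by $\prod_ku_{z,\tau_k}$ with a small scalar $z$ and, in the jump case, small changes in $PH^s$. The data $L_k$, $F$ and $a$ depend holomorphically on them, and all constants are locally uniform. The contours of the functional calculus avoid the degenerate parameters and stay within $\eps$ of the original eigenvalues. On them $|\Re\alpha|\le\alpha_*$ and $|\Re\beta-\mu|\le1/2+\eps$.

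Let $\Pi$ be the spectral projection of $\diag(0,L_1,\dots,L_R)$ for the exponents that were critical before the perturbation. It vanishes on component $0$. Put $\hat Z_n=n^{-2\mu}Z_n\Pi$. On the range of $\Pi$, both $\hat Z_n$ and its inverse are $O(n^{2\eps})$.

The kernels $M$ and $M^\sigma$ of $U$ are block diagonal. In component $0$ they equal $\delta_{ij}$ and $0$. We introduce the weight
$$
W(i)=\omega_i^{\mu}(x_iy_i/n)^{\alpha_*+\eta}\asymp\omega_i^\mu d_i^{\alpha_*+\eta},\qquad 0\le i<n,
$$
and study $\cA_n=W\cT_nT_n(U)^{-1}W^{-1}$. Its entries are
\begin{equation}\label{An}
\cA_n(i,j)=\frac{W(i)}{W(j)}\Big(F_{i-j}+\sum_{l\notin[0,n)}F_{i-l}M(l,j)+\sum_la_{i-l}M^\sigma(l,j)\Big).
\end{equation}
In a relocated row, the index $i$ inside the parentheses is replaced by the original index of that row. The two indices differ by at most $Rr$ and lie within $Rr$ of $n$. This affects only the constants in the estimates, and we suppress it in the notation.

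Both $f$ and $g=f^{-1}$ lie in $H^{s_0}$ with $s_0=1/2+7\eta$. In particular their Fourier series converge absolutely. Let $f^{[n]}$ and $g^{[n]}$ be the partial sums over $|h|\le n'$, where $n'=\lfloor n^{1-\eta}\rfloor$. Note that
\begin{equation}\label{nprime}
n\,(n')^{-2s_0}\le Cn^{-12\eta}.
\end{equation}
Let $C_n(\cdot)$ denote the $n\times n$ block circulant matrix of a trigonometric polynomial, and put $N_n=C_n(g^{[n]})$.

Fix a large integer $K_0$, depending on $Rr$, $\deg a$ and the size of the exponents. A pair $(i,j)\in[0,n)^2$ is \emph{near} if $d_j\ge K_0\br{i-j}$, and \emph{far} otherwise. Near pairs do not involve relocated rows. Far pairs are separated, for a suitable $C_0$. So are the pairs $(i,l)$ and $(l,j)$ in the first sum of \eqref{An}. Define
$$
S_n(i,j)=\cA_n(i,j)-1_{\rm near}\frac{W(i)}{W(j)}f_{i-j},\qquad \cE_D=\{(i,j):d_i,d_j\le D\}.
$$

\subsection{Localization at the endpoints}

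\begin{lemma}\label{l:tail}
For large $n$ and $1\le D\le n$, with sums over $[0,n)^2\setminus\cE_D$,
\begin{align}
\sum\big|\big(\cA_n-C_n(f^{[n]})\big)(i,j)\big|^2&\le Cn^{4\eps}D^{-2\eta},\label{tail1}\\
\sum|S_n(i,j)|\,|N_n(j,i)|&\le Cn^{2\eps}D^{-\eta}.\label{tail2}
\end{align}
Moreover, the terms with $d_l>D$ in the first sum of \eqref{An} contribute $O(n^{2\eps}D^{-\eta})$ to each entry.
\end{lemma}

\begin{proof}
By Lemma \ref{l:sep} and the choice of $\eta$,
\begin{equation}\label{Fsum}
\sum_{(i,l)\text{ separated}}(\omega_i/\omega_l)^{2\mu}|F_{i-l}|^2\br{i-l}^{6\alpha_*+13\eta}\le C.
\end{equation}
We claim that
\begin{equation}\label{split}
S_n(i,j)=1_{\rm far}\frac{W(i)}{W(j)}F_{i-j}+O\big(n^{2\eps}\rho(i)d_j^{-1/2-\eta}\big),\qquad\sum_id_i^{2\eta}\rho(i)^2\le C .
\end{equation}

\emph{The first sum in \eqref{An}.} We have $1/2\le x_ly_l/n\le2d_l^2$. So \eqref{kappa} and \eqref{omega} give, for $l\notin[0,n)$,
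$$
|M(l,j)|\le C(\omega_j/\omega_l)^\mu\br{l-j}^{2\eps}d_l^{2\alpha_*-1/2}d_j^{\alpha_*-1/2}.
$$
Since $\br{l-j}\le Cn\br{i-l}$, the weighted sum has the bound in \eqref{split} with
$$
\rho(i)=d_i^{\alpha_*+\eta}\sum_{l\notin[0,n)}(\omega_i/\omega_l)^\mu|F_{i-l}|\br{i-l}^{2\eps}d_l^{2\alpha_*+\eta-1/2}.
$$
Apply the Cauchy--Schwarz inequality, using $\sum_ld_l^{-1-2\eta}\le C$ and $d_i,d_l\le C\br{i-l}$. This bounds $\sum d_i^{2\eta}\rho(i)^2$ by a multiple of \eqref{Fsum}. The definition of $\rho$ contains a spare factor $d_l^\eta$, which proves the last assertion of the lemma.

\emph{The second sum in \eqref{An}.} It occurs only in the jump case, so $\alpha=0$. Consider the $k$th block column, and rotate so that $\tau_k=1$. This column of $a$ is divisible by $1-t$. The sum is therefore a fixed finite combination of differences $M^\sigma(l,j)-M^\sigma(l-1,j)$ with $|l-i|\le\deg a$. The Fourier coefficients of $\sigma_k$ are $-1/h$ for $h\ne0$ and $0$ for $h=0$. By Lemma \ref{l:pure}, for $0\le l<n$,
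$$
M^\sigma(l,j)=(\sigma_k)_{l-j}-\frac{\Lambda(l)/\Lambda(j)-1}{l-j},
$$
where the quotient is defined by continuity at $l=j$.

For a near pair, the quotient is holomorphic in $l$ and $O(1/d_j)$ on the disc $|l-j|\le d_j/2$. Its differences are thus $O(d_j^{-2})$, and the sum equals $(a\sigma)_{i-j}+O(d_j^{-2})$.

For a far pair, the differences are
$$
O\big(d_i^{-1}\br{i-j}^{-1}(\omega_j/\omega_i)^{\Re\beta}\big).
$$
For bounded $d_i$ this is \eqref{kappa}. For large $d_i$ it is Cauchy's estimate for $\Lambda(z)/(z-j)$ on a disc about $i$ whose radius is a small multiple of $d_i$.

Multiply by $W(i)/W(j)$ and use \eqref{omega}. In both cases the error is $O(n^{2\eps}d_i^{\eta-3/2}d_j^{-1/2-\eta})$. Adding $d_i^{\eta-3/2}$ to $\rho(i)$ proves \eqref{split}.

\emph{Proof of \eqref{tail1}.} By \eqref{Fsum} and \eqref{split}, $S_n$ satisfies the bound. On far pairs, a coefficient $f_h$ occurs in the circulant only $O(\br h)$ times, and only where $d_i,d_j\le C\br h$. These entries contribute at most
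$$
C\sum_{\br h\ge D/C}\br h|f_h|^2\le CD^{-2\eta}.
$$
On near pairs with $i-j=h$ we have $|W(i)/W(j)-1|\le C|h|/d_j$. These pairs contribute at most
$$
C\sum_h\frac{|f_h|^2h^2}{\max\{\br h,D\}}+Cn\sum_{|h|>n'}|f_h|^2\le CD^{-2\eta},
$$
by \eqref{nprime}.

\emph{Proof of \eqref{tail2}.} The same count gives $\sum_{\rm far}|N_n(j,i)|^2\le C$. So the first term of \eqref{split} is handled by the Cauchy--Schwarz inequality and \eqref{Fsum}. For the second term, note that the matrix $(|N_n(j,i)|)$ has norm at most $\sum|g_h|$ on $\ell^2$. The sequences $\rho(i)$ and $d_j^{-1/2-\eta}$ are bounded in $\ell^2$, and their parts with $d>D$ have norm $O(D^{-\eta})$.
\end{proof}

\subsection{The limit operator}

Identify $i\in[0,n)$ with $\bar\imath=i$ if $i<n/2$, and with $\bar\imath=i-n$ otherwise. Our matrices then act on $\cH=\ell^2(\Z)^{N'}=\cH_+\oplus\cH_-$. Here $\cH_+$ (indices $\ge0$) describes the left end of the interval and $\cH_-$ the right end. Let $\sL(f)=(f_{i-j})_{i,j\in\Z}$.

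\begin{lemma}\label{l:entry}
There are a matrix $\cA=\cA^+\oplus\cA^-$, a block column $\cX$ supported on $i<0$, a block row $\cY$ supported on $j\ge0$, and $\delta_1\in(0,1/2)$, such that
$$
\cA_n(i,j)=\cA(\bar\imath,\bar\jmath)+\cX(\bar\imath)\hat Z_n\cY(\bar\jmath)+O(n^{-\delta_1}),\qquad d_i,d_j\le n^{\delta_1}.
$$
Moreover $\cX=\cX\Pi$, $\cY=\Pi\cY$, $\cY(j)=O(\br j^{-1/2-\eta+\eps})$, and $\cY(0)$ is invertible on the range of $\Pi$.
\end{lemma}

\begin{proof}
Put
$$
\Lambda_+(z)=\frac{\Gamma(1+z)}{\Gamma(1+z+\alpha-\beta)},\qquad\Lambda_-(z)=\frac{\Gamma(-z)}{\Gamma(-z+\alpha+\beta)} .
$$
Let $D'$ be a small power of $n$. For $|z|\le 2D'$, up to factors $1+O(D'/n)$,
$$
\Lambda(z)=n^{-\alpha-\beta}\Lambda_+(z),\qquad\Lambda(n+z)=n^{\beta-\alpha}\Lambda_-(z).
$$
Insert this into Lemma \ref{l:pure}. For $d_l,d_j\le D'$ and a suitable $b$ we obtain three statements.
\begin{enumerate}
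\item If $l$ and $j$ are at the same end, then $M$ and $M^\sigma$ equal $M_\pm$ and $M^\sigma_\pm$ up to $O((D')^b/n)$. These kernels are given by the same formulas with $\Lambda_\pm$ in place of $\Lambda$.
\item If $l$ is at the right end and $j$ at the left end, then
$$
M(l,j)=\tau^{-n}n^{2\beta-1}\big(\mathsf x(l-n)\mathsf y(j)+O((D')^b/n)\big),
$$
where
$$
\mathsf x(l)=\frac{(-\tau)^{-l}}{\pi}\big[\Lambda_-(z)\sin\pi z\big]_{z=l},\qquad \mathsf y(j)=\frac{\tau^j}{\Lambda_+(j)}.
$$
The same holds for $M^\sigma$, with $\mathsf x^\sigma$ obtained by applying $-\partial_z$ inside the bracket.
\item In the opposite corner both kernels are $O(n^{-2\Re\beta-1}(D')^b)$.
\end{enumerate}
Up to a factor $1+O(D'/n)$, the weight $W(i)$ equals $n^{\mu}w(\bar\imath)$ at the left end and $n^{-\mu}w(\bar\imath)$ at the right end. Here
$$
w(i)=(1+i)^{\alpha_*+\eta-\mu}\quad(i\ge0),\qquad w(i)=|i|^{\alpha_*+\eta+\mu}\quad(i<0).
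$$

Truncate the sum in \eqref{An} at $d_l\le D'$. By Lemma \ref{l:tail} this costs $O(n^{2\eps}(D')^{-\eta})$. After enlarging $b$, each of the following contributes $O(n^{-2\eta}(D')^b)$ to the weighted entry:
\begin{itemize}
\item the coefficients of $F$ that join the two ends, since they are $O(n^{-s})$ and $s\ge2|\mu|+7\eta$;
\item the corner (3), since $\Re\beta>\mu-1/2+\eta$ on all contours;
\item the corner (2) on the noncritical contours, where $\Re\beta<\mu+1/2-\eta$;
\item the error terms in (1), (2) and in the weight.
\end{itemize}
What remains is the truncation of the asserted expression, with
\begin{align*}
\cA^\pm(i,j)&=\frac{w(i)}{w(j)}\sum_l\big(F_{i-l}M_\pm(l,j)+a_{i-l}M^\sigma_\pm(l,j)\big),\\
\cX(i)&=w(i)\sum_l\big(F_{i-l}\mathsf x(l)+a_{i-l}\mathsf x^\sigma(l)\big)\Pi,\qquad\cY(j)=\Pi\,\mathsf y(j)/w(j).
\end{align*}
As functions of $l$, both $M_\pm(l,j)$ and $\mathsf x(l)\Pi$ are $O(\br l^{|\mu|+\alpha_*-1/2+\eps})$, with constants polynomial in $j$. Since $F\in H^s$, these series converge. If $d_i,d_j\le D\le D'/2$, their tails beyond $D'$ are $O(D^b(D')^{-\eta})$.

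Now take $D'=n^{\eta/b}$. Then choose $\delta_1$ sufficiently small, and finally $\eps$. The assertions about $\cY$ follow from the formula for $\mathsf y$.
\end{proof}

Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Put $\cK_n=\cA_nN_n-I$, extended by zero to $\cH$.

\begin{proposition}\label{p:HS}
The matrices $\cA-\sL(f)$, $\cX$ and $\cY$ are Hilbert--Schmidt, and hence so is $\cK=\cA\sL(g)-I$. There are $\delta_2>0$ and a constant $c_1$ such that
\begin{gather}
\|\cK_n-\cK-\cX\hat Z_n\cY\sL(g)\|_2=O(n^{-\delta_2}),\label{HS}\\
\tr\cK_n=2\mu p\log n+c_1+\tr\big(\cX\hat Z_n\cY\sL(g)\big)+O(n^{-\delta_2}).\label{trace}
\end{gather}
\end{proposition}

\begin{proof}
Let $S$ be $\cA$ minus the kernel $1_{\rm near}\,w(i)w(j)^{-1}f_{i-j}$. Given a large $D$, apply Lemmas \ref{l:tail} and \ref{l:entry} with $n=\lceil(2D)^{2/\delta_1}\rceil$. On $\cE_{2D}$ the circulants agree with $\sL(f)$ and $\sL(g)$, and the errors in Lemma \ref{l:entry} are $O(D^{-2})$.

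The matrices $\cA$ and $\cX\hat Z_n\cY$ have disjoint supports. For small $\eps$ it follows that the following are $O(D^{-\eta/2})$:
\begin{itemize}
\item the Hilbert--Schmidt norm of $\cA-\sL(f)$ on $\cE_{2D}\setminus\cE_D$;
\item the sum of $|S(i,j)||g_{j-i}|$ over the same set;
\item the $\ell^2$ norm of $\cX$ on $D<|i|\le2D$.
\end{itemize}
For the last item, use the column $j=0$ and invert $\hat Z_n\cY(0)$ on the range of $\Pi$. Summing dyadically shows that all three series converge, with tails $O(D^{-\eta/2})$ beyond $D$. The same holds for $\cY$ by Lemma \ref{l:entry}.

Now let $n$ be large and $D=n^{\delta_1/2}$. We have
$$
\cK_n=\big(\cA_n-C_n(f^{[n]})\big)N_n+C_n(f^{[n]}g^{[n]}-I).
$$
The squared Hilbert--Schmidt norm of the last term is $n\|f^{[n]}g^{[n]}-I\|_{L^2}^2=O(n^{-12\eta})$. By the two lemmas and the tail bounds just proved, the first factor differs from $\cA-\sL(f)+\cX\hat Z_n\cY$ by a negative power of $n$ in $\|\cdot\|_2$. With the same accuracy we may restrict it to $\cE_D$. After this restriction, right multiplication by $N_n$ is right multiplication by $\sL(g^{[n]})$. Since $\|g-g^{[n]}\|_\infty=O((n')^{-7\eta})$, we get \eqref{HS}.

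In the same way, \eqref{tail2} gives
$$
\tr S_nN_n=\sum_{i,j}\tr S(i,j)g_{j-i}+\tr\big(\cX\hat Z_n\cY\sL(g)\big)+O(n^{-\delta_2}).
$$
The remaining part of $\tr\cA_nN_n$ is
$$
\sum_{|h|\le n'}\tr(f_hg_{-h})\,e_n(h),\qquad e_n(h)=\sum_{\substack{0\le j<n\\ d_j\ge K_0\br h}}\frac{W(j+h)}{W(j)} .
$$
The summand of $e_n(h)$ equals
$$
(1+h/x_j)^{\alpha_*+\eta-\mu}(1-h/y_j)^{\alpha_*+\eta+\mu}.
$$
Expand each factor to first order and sum. This yields
$$
e_n(h)=n-2\mu h\log n+e(h)+O\big(\br h^2n^{-1}\log n\big),
$$
where $e(h)=O(\br h\log(1+\br h))$ does not depend on $n$. Finally,
$$
\sum_h\tr f_hg_{-h}=N',\qquad\sum_hh\tr f_hg_{-h}=\wind\det f=-p .
$$
The second identity is the integral formula for the winding number, which extends to $H^{s_0}$ by approximation. Because $f,g\in H^{s_0}$ and \eqref{nprime} holds, the tails beyond $n'$ and the error terms contribute a negative power of $n$. This proves \eqref{trace}, with
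$$
c_1=\sum_{i,j}\tr S(i,j)g_{j-i}+\sum_he(h)\tr f_hg_{-h}.\qedhere
$$
\end{proof}

\section{Derivation of the asymptotics}\label{s:final}

\subsection{Two determinants}

We keep the conventions of Section \ref{s:est}.

\begin{lemma}\label{l:circ}
We have $\det N_n=(-1)^pG^{-n}(1+O(n^{-12\eta}))$.
\end{lemma}

\begin{proof}
For large $n$ write $\det g^{[n]}=(-t)^pe^{v}$ with $v$ smooth and bounded uniformly in $n$. Then
$$
\det N_n=\prod_{\zeta^n=1}\det g^{[n]}(\zeta)=(-1)^p\exp\sum_{\zeta^n=1}v(\zeta).
$$
Bernstein's inequality shows that the $k$th derivative of $v$ is $O((n')^k)$. Hence the sum equals $nv_0$ up to an error smaller than every power of $n$. Modulo $2\pi\ii$, the number $v_0+\log G$ is the mean of $\log\det(I+f(g^{[n]}-g))$. This mean is
$$
-\sum_{|h|>n'}\tr f_{-h}g_h+O(\|g^{[n]}-g\|_{L^2}^2)=O((n')^{-2s_0}).
$$
Now use \eqref{nprime}.
\end{proof}

We need the regularized determinant $\det_2$; see \cite[Ch.~9]{SiT}. The function $K\mapsto\det_2(I+K)$ is Lipschitz on bounded sets of Hilbert--Schmidt operators. It vanishes exactly when $I+K$ is not invertible, and it equals $\det(I+K)e^{-\tr K}$ when $K$ has finite rank. Define
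$$
\Theta(K,Z)={\det}_2\big(I+K+\cX Z\cY\sL(g)\big)\exp\tr\big(\cX Z\cY\sL(g)\big).
$$
Approximating $K$ by operators of finite rank shows that $\Theta$ is a polynomial in the entries of $Z$ of degree at most $N'$. By Cauchy's formula its coefficients are Lipschitz on bounded sets of $K$.

Since $\cA-\sL(f)$ is compact, $\cA^+$ is Fredholm with index $-\wind\det f=p$. Likewise $\cA^-$ is Fredholm with index $-p$.

\begin{lemma}\label{l:Theta}
There are a constant $E'$ and matrices $X,Y$ such that $\Theta(\cK,Z)=E'\det(XZY)$, where $XZY$ is $p\times p$. One can take $E'\ne0$ if $\cA^+$ is surjective and $\cA^-$ is injective. Otherwise $\Theta(\cK,\cdot)=0$.
\end{lemma}

\begin{proof}
For $\cC:\cH_+\to\cH_-$ of finite rank, put
$$
\Delta(\cC)={\det}_2\big((\cA+\cC)\sL(g)\big)e^{\tr\cC\sL(g)}.
$$
Thus $\Theta(\cK,Z)=\Delta(\cX Z\cY)$. If $\cA^+$ is not surjective or $\cA^-$ is not injective, then the triangular operator $\cA+\cC$ is never invertible, and $\Delta=0$.

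Otherwise, choose an isomorphism $Y_0:\C^p\to\ker\cA^+$ and a surjection $X_0:\cH_-\to\C^p$ whose kernel is the range of $\cA^-$. Choose bounded $Y_1$ and $X_1$ with $Y_1Y_0=X_0X_1=I$, and put $\cC_0=X_1Y_1$. Then $\cA+\cC_0$ is invertible. For $v\in\cH_-$, the $\cH_+$ component of $(\cA+\cC_0)^{-1}v$ is $Y_0X_0v$. Therefore
\begin{align*}
\Delta(\cC)&=\Delta(\cC_0)\det\big(I+(\cA+\cC_0)^{-1}(\cC-\cC_0)\big)\\
&=\Delta(\cC_0)\det\big(I+X_0(\cC-\cC_0)Y_0\big)=\Delta(\cC_0)\det(X_0\cC Y_0).
\end{align*}
Take $E'=\Delta(\cC_0)$, $X=X_0\cX$ and $Y=\cY Y_0$.
\end{proof}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:root}}

First let the symbol be nondegenerate. By \eqref{HS}, $\cK_n=\cK_n'+\cX\hat Z_n\cY\sL(g)$ with $\|\cK_n'-\cK\|_2=O(n^{-\delta_2})$. So \eqref{trace} gives
$$
\det(\cA_nN_n)=n^{2\mu p}e^{c_1+O(n^{-\delta_2})}\,\Theta(\cK_n',\hat Z_n).
$$
Replacing $\cK_n'$ by $\cK$ changes $\Theta$ by $O(n^{-\delta_2+2N'\eps})$. By Lemma \ref{l:Theta} and the Cauchy--Binet formula, $\Theta(\cK,\cdot)$ is a $p$-form. It depends only on $\Pi Z\Pi$, so
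$$
n^{2\mu p}\Theta(\cK,\hat Z_n)=\Theta(\cK,Z_n).
$$
By Proposition \ref{p:sep},
$$
D_{n+Rr}[\phi]=c_0^{-1}D_n[U]\,\det(\cA_nN_n)/\det N_n .
$$
Insert \eqref{pure} and Lemma \ref{l:circ}, and replace $n$ by $n-Rr$. For small $\eps$ we obtain \eqref{main} with $\delta=\delta_2/2$ and
\begin{equation}\label{Phi}
\Phi(Z)=\frac{(-1)^pe^{c_1}}{c_0G^{Rr}}\prod_{(\alpha,\beta)}\frac{\sG(1+\alpha+\beta)\sG(1+\alpha-\beta)}{\sG(1+2\alpha)}\;\Theta\big(\cK,\diag(\tau_k^{Rr}I)Z\big).
\end{equation}
The product runs over the $NR$ joint eigenvalues. The estimates are locally uniform, and the series defining $\cK$, $\cX$, $\cY$ and $c_1$ converge locally uniformly. Hence $\Phi$ is holomorphic in the symbol.

If $\phi$ is degenerate, consider $\phi_z=\phi\prod_ku_{z,\tau_k}$. This replaces $L_k$ by $L_k+z$ and $Z_n$ by $n^{2z}Z_n$, and it leaves $c$ and $G$ unchanged. Let $\Omega(z)$ be the corresponding value of $\Omega$. On a sufficiently small circle $|z|=\eps'$ the symbol $\phi_z$ is nondegenerate. So, uniformly on that circle,
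$$
D_n[\phi_z]\,G^{-n}n^{-\Omega(z)-2pz}=\Phi_z(Z_n)+O(n^{2\mu p-\delta+2p\eps'}).
$$
The left side is entire in $z$. Averaging over the circle gives \eqref{main} for $\phi$, with a smaller $\delta$ and with $\Phi$ the mean of the $p$-forms $\Phi_z$. In the jump case the same circle serves for all symbols near $\phi$. This gives the uniformity and the holomorphy. The assertion of Theorem \ref{t:root} concerning \eqref{BT} is proved in the next subsection.\qed

\subsection{Proof of the corollaries}

For $\phi\in\mathcal U_s$ we can choose $\mu$ with $p=m=0$ and $2|\mu|<s$. Theorem \ref{t:main} gives the asymptotics and the holomorphy of $E$, and $\mathcal U_s$ is clearly open. Where Theorem \ref{t:BEV} applies, the two constants are limits of the same sequence.

To prove connectedness, consider
$$
\phi\prod_k\exp\big((\lambda-1)\chi_k\sigma_kL_k\big),\qquad 0\le\lambda\le1.
$$
Its jump logarithms are $\lambda L_k$, so it stays in $\mathcal U_s$. At $\lambda=0$ it is continuous and its determinant has winding number zero. It can therefore be deformed to $I$ through continuous invertible elements of $PH^s$. Since $E=1$ at $I$, Corollary \ref{c:FH} follows from the identity theorem.

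For Corollary \ref{c:BT}, conjugate $Z_n$ by a constant matrix so that it splits into a diagonal critical part and a noncritical part. Then $\Phi$ remains a $p$-form. Minors that meet the noncritical part are $O(n^{2\mu p-\delta})$ for some $\delta>0$. The other nonzero minors are $\prod_{j\in S}t_j^{-n}n^{2\beta_j-1}$. This proves \eqref{BT}, in the root case as well.

If the critical exponents are simple, the conjugating matrix can be chosen holomorphic near $\phi$, and then so are the $E_S$. Consider the nearby symbols with $\Re\beta_j>\mu+1/2$ for $j\in S$ and $\Re\beta_j<\mu+1/2$ for $j\notin S$. They form a nonempty open subset of $\mathcal U_s$, because each jump can be perturbed at will. On this set the term belonging to $S$ dominates all other terms and the error in \eqref{main}. Hence $E_S=E$ there.\qed

\subsection{Proof of Theorem \ref{t:nonzero}}

We identify $\ell^2_0$ with the Hardy space of the disc.

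\begin{lemma}\label{l:scalar}
Let $\nu\ge0$ and $\phi=c\prod_ku_{\beta_k,\tau_k}$. Suppose that $c$ is a scalar function with absolutely convergent Fourier series, no zeros and winding number zero. Suppose also that $\Re\beta_k>-\nu-1/2$ and that no $\beta_k$ is a negative integer. Then $T(\phi)$ is injective on $\ell^2_\nu$.
\end{lemma}

\begin{proof}
Let $c=c_-c_+$ be the Wiener--Hopf factorization, and recall that $u_{\beta,\tau}=(1-t/\tau)^\beta(1-\tau/t)^{-\beta}$. Suppose $T(\phi)\xi=0$ and $\xi\neq0$. The function $c_+\xi\prod(1-t/\tau_k)^{\beta_k}$ continues analytically across the arcs to the exterior of the disc. It vanishes at infinity and has at most polynomial growth at the $\tau_k$. So it is rational, with a pole of some order $j\ge1$ at some $\tau_k$.

Thus $\xi(\varrho\tau_k)\sim C(1-\varrho)^\lambda$ as $\varrho\uparrow1$, where $C\ne0$ and $\lambda=-\beta_k-j$. Here $\Re\lambda<\nu-1/2$, and $\lambda$ is not a nonnegative integer. But if $\xi\in\ell^2_\nu$, then for every $\nu'<\nu-1/2$ the function $\xi(\varrho\tau_k)$ is a polynomial in $1-\varrho$ plus $O((1-\varrho)^{\nu'})$. This is a contradiction.
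\end{proof}

Passing to $\tilde\phi$ preserves $D_n$ and changes the signs of the exponents. So we may assume $\nu=-\mu\ge0$. We apply Section \ref{s:est} with $\mu-\eta$ in place of $\mu$, which is allowed for small $\eta$. There are no critical exponents. By Lemma \ref{l:Theta} and \eqref{Phi}, $E\ne0$ if and only if $\cA^+$ and $\cA^-$ are invertible. We now remove the weights $w$. Then $\cA^+$ acts on $\ell^2_{\nu+2\eta}$ and $\cA^-$ on $\ell^2_{-\nu}$, both with index zero.

\emph{Step 1: $\cA^-$ is not invertible if and only if $T(\phi^T)$ has a nonzero null vector in $\ell^2_\nu$.}

Let $\cT^-$ be the limit of $\cT_n$ at the right end. The limit of $T_n(U)$ there is $T(\tilde U)$. Each fixed row of $\cA_n$ at this end converges in $\ell^2$. So does each fixed column of $WT_n(U)W^{-1}$ at this end, since its entries are $O(d_l^\eta/\br{l-j})$. Hence $\cA^-T(\tilde U)=\cT^-$ on finitely supported vectors.

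The transpose of $T(\tilde U)$ is $T(U^T)$. It is injective on $\ell^2_\nu$ by Lemma \ref{l:scalar} and triangularization. Therefore a vector $z\in\ell^2_\nu$ annihilates the range of $\cA^-$ if and only if it annihilates all columns of $\cT^-$.

Undo the relocation of rows, and recall the proof of Proposition \ref{p:sep}(i). The vectors with $\xi_k=\ell_kv_k$ and $\xi_0=-\sum v_k$ are mapped to $(0,v_1,\dots,v_R)$. Moreover, $J\xi$ runs through all finitely supported sequences. So the condition on $z$ says that $z_1=\dots=z_R=0$ and $T(\phi^T)z_0=0$.

\emph{Step 2: if $\cA^+$ is not invertible, then $T(\phi)$ has a nonzero null vector in $\ell^2_\nu$.}

By Lemma \ref{l:pure}, $T_n(U)^{-1}$ converges entrywise to a matrix $V$. All exponents have $\Re\beta<1/2$, so \eqref{kappa} shows that each column converges in $\ell^2$. For scalar parameters,
$$
|V(i,j)|\le C\br{i-j}^{-1}(x_i/x_j)^{\Re\beta},\qquad|\Re\beta+\nu|<1/2.
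$$
Schur's test with the sequence $x_i^{-1/2}$ shows that $V$ maps $\ell^2_{\nu+2\eta}$ boundedly into $\ell^2_\nu$. Passing to the limit gives $T(U)V=I$ and $T(\Psi)V=\cA^+$.

If $\cA^+v=0$ and $v\ne0$, then $\xi=Vv$ is a nonzero vector of $\ell^2_\nu$ with $T(\Psi)\xi=0$. In particular $T(\phi)J\xi=0$. Suppose that $J\xi=0$. Then $\xi_k/\ell_k=(\Psi\xi)_k$ is in $L^2$ and in the Smirnov class, hence in the Hardy space. It has no Fourier coefficients with nonnegative index, so $\xi_k=0$ for $k\ge1$. Then also $\xi_0=0$, a contradiction. Thus $J\xi$ is the required vector.

\emph{Conclusion.} If $E=0$, one of the two steps provides a null vector. If $T(\phi^T)$ has a null vector, then $E=0$ by Step 1. If $T(\phi)$ has one, apply Step 1 to $\phi^T$, which has the same determinants, the same exponents and the same $G$. The assertion for $N=1$ follows from Lemma \ref{l:scalar}.\qed

\subsection{Proof of Theorem \ref{t:sharp}}

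For $\mu\le1/4$ take $\phi=e^V$ with $V=\sum_l2^{-l/2}\cos(2^l\theta)\in C^{1/2}$. For positive continuous symbols, $D_n[e^V]/G^n$ tends to $\exp\sum_{j\ge1}j|V_j|^2$, whether or not the sum is finite \cite[Thm.~6.1.1]{SiO}. Here the sum diverges.

For $\mu>1/4$ choose $\beta\notin\Z$ with $\Re\beta=\mu+1/2$, and put
$$
\phi=u_{\beta,1}+\sum_{l\ge1}\epsilon_l\,(t^{-n_l}-t^{-n_l-1}),\qquad\epsilon_l=n_l^{-2\mu}\log n_l .
$$
The integers $n_l$ will be chosen inductively and will grow rapidly. The series then converges in $C^s$ for every $s<2\mu$, is uniformly small, and vanishes at $t=1$. So $\phi$ has exponent $\beta$ and $p=0$.

Let $\psi_l$ be the symbol obtained by keeping only the terms before the $l$th, and let $G_l$ be its constant $G$. The matrices $T_{n_l+1}(\phi)$ and $T_{n_l+1}(\psi_l)$ differ only in the upper right entry. Hence
$$
D_{n_l+1}[\phi]=D_{n_l+1}[\psi_l]\pm\epsilon_lD_{n_l}[t^{-1}\psi_l].
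$$
The symbols $\psi_l$ and $t^{-1}\psi_l$ are piecewise smooth and of Fisher--Hartwig type, with exponents $\beta$ and $\beta-1$. By Corollary \ref{c:FH} and Theorem \ref{t:nonzero}, there are positive constants $C_l$ and $C_l'$ such that, as $n\to\infty$,
$$
|D_n[\psi_l]|\sim C_l|G_l^nn^\Omega|,\qquad|D_n[t^{-1}\psi_l]|\sim C_l'|G_l^nn^\Omega|\,n^{2\mu}.
$$
We may therefore choose $n_l$ so large that $|D_{n_l+1}[\phi]|\ge l\,|G_l^{n_l}n_l^\Omega|$.

It remains to compare $G_l$ with $G$. Expand $\log(\phi/\psi_l)$ and use that $1/\psi_l$ has bounded variation. This gives
$$
|\log(G/G_l)|\le C_l''\epsilon_l/n_l+C\epsilon_l^2,
$$
where $C_l''$ depends only on $\psi_l$. Since $4\mu>1$, we can also arrange that $(G/G_l)^{n_l}\to1$. The theorem follows.\qed

\subsection{Remaining questions}

As in Theorem \ref{t:BEV}, the leading term can vanish for special symbols. Then \eqref{main} is only an upper bound, and we do not determine the next term. We do not decide the endpoint $s=s_*$. In the root case we have made no attempt to minimize the smoothness, and noncommuting $A_k$ and $L_k$ are not covered.

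\section{Examples}\label{s:ex}

\begin{example}\label{e:log}
Logarithms do occur. Let
$$
\phi=\begin{pmatrix}t^{-1}&0\\0&1\end{pmatrix}u_{B,1},\qquad B=\frac12I+\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
$$
The last matrix is nilpotent. With $\mu=0$ we have $p=1$ and $m=2$.

The matrix $T_n(\phi)T_n(u_{B,1})^{-1}$ arises from the identity by deleting row $0$ of the first component and appending row $n$ of that component of $M$. Its determinant is $(-1)^{n-1}M(n,0)_{11}$. For a scalar exponent, Lemma \ref{l:pure} gives
$$
M(n,0)=-\frac{\Gamma(1-\beta)}{\Gamma(\beta)}\,n^{2\beta-1}\big(1+O(n^{-1})\big).
$$
The entry $M(n,0)_{11}$ is the sum of this function and its $\beta$-derivative at $\beta=1/2$. So it equals $-2\log n+O(1)$. By \eqref{pure},
$$
D_n[\phi]\sim2(-1)^n\,\sG(1/2)^2\sG(3/2)^2\,n^{-1/2}\log n .
$$
This is not of the form \eqref{BT}.
\end{example}

\begin{example}
The entanglement spectrum of the critical XY chain with anisotropy $\gamma>0$ is governed by the symbol \cite{IJK,BEV}
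$$
\phi=\begin{pmatrix}\ii\lambda&v\\-v^{-1}&\ii\lambda\end{pmatrix},\qquad v(\theta)=\frac{\cos\theta-1-\ii\gamma\sin\theta}{|\cos\theta-1-\ii\gamma\sin\theta|}.
$$
In \cite[Sect.~6]{BEV}, formula \eqref{FH} is proved with $E=E(\lambda)\ne0$ for $\lambda\notin[-1,1]$. The interval $-1<\lambda<1$ is left open there.

The symbol has one jump, at $t=1$, and $\det\phi=1-\lambda^2$. The jump ratio has eigenvalues $\big(\frac{\lambda+1}{\lambda-1}\big)^{\pm1}$, with eigenvectors that do not depend on $\lambda$. For $-1<\lambda<1$ put $\vartheta=\frac1{2\pi}\log\frac{1+\lambda}{1-\lambda}$. With $\mu=0$ the exponents are $1/2\pm\ii\vartheta$, so $m=2$ and $p=1$. Corollary \ref{c:BT} gives
$$
D_n[\phi]=(1-\lambda^2)^n\,n^{2\vartheta^2-1/2}\big(E_+(\lambda)n^{2\ii\vartheta}+E_-(\lambda)n^{-2\ii\vartheta}+O(n^{-\delta})\big).
$$
By the last part of Theorem \ref{t:main}, this formula persists for complex $\lambda$ near each point of the interval, with holomorphic $E_\pm$. Off the real axis one of the two terms dominates. Hence $E_+$ and $E_-$ are the analytic continuations of $E(\lambda)$ from the two sides of the interval. In particular, their zeros in $(-1,1)$ are isolated.
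\end{example}

\end{document}
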